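# Extensive participation and entanglement entropies in the random-field XXZ chain at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-field XXZ chain with $d$ flipped spins is a single-particle hopping problem on a $d$-dimensional virtual lattice. Numerical work on this lattice has suggested that many-body localization (MBL) is the $d=\infty$ limit of Anderson localization (AL), and that the two belong to one universality class. We prove two theorems about this limit, valid at every disorder strength $W$ and without assumptions on level statistics. First, the mean participation entropy of the eigenstates is at least $cd/(1+W)$. It can stay bounded only if $W$ grows at least linearly in $d$. Second, at positive filling and for any nonzero interaction, a random $S^z$ product state develops a mean late-time entanglement entropy of at least $cL/(1+W)^2-\ln L$ across every macroscopic bipartition. Without interaction an area law holds at all times. The entanglement per site therefore jumps when the interaction is switched on, which separates the interacting chain from the Anderson insulator.

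---

The random-field XXZ chain is the standard model of many-body localization (MBL). Xu *et al.* [1] wrote its $d$-magnon sector as an Anderson model with correlated disorder on a $d$-dimensional virtual lattice. From exact diagonalization they found a critical disorder that saturates near $3.8$ as $d$ grows, and an entanglement entropy (EE) that depends weakly on $d$. They concluded that MBL is an infinite-dimensional Anderson localization (AL) in the same universality class. Other simulations point to differences. The eigenstates appear multifractal in configuration space [2]. After a quench from an $S^z$ product state, the EE appears to grow to an extensive value [3], which has been explained heuristically by dephasing [4].

To our knowledge neither difference has been proved for this model. Localization is established for a fixed number of particles at large disorder [5], and in fixed energy intervals at the bottom of the spectrum [6]. For chains with random bonds it is established at all energies, assuming limited level attraction or heavy-tailed weak links [7]. This gives upper bounds on the EE. Fractality of the eigenstates has been derived without interaction and extended to the interacting case on physical grounds [8].

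The closest rigorous result is due to Huang [9]. He proved that non-degenerate gaps imply a volume law, with overwhelming probability, for Haar-random product states and on average over the position of the subsystem. He verified the gap condition for XXZ chains with added random transverse fields and random $J_z$. In that theorem the entropy comes from the random directions of the initial spins. The method cannot treat $S^z$ product states, which are the sites of the virtual lattice: a diagonal Hamiltonian can have non-degenerate gaps and never entangle them.

In this work we prove both differences for the unmodified chain, including the Heisenberg point studied in Ref. [1]. The method is to use short-time dynamics as a constraint on stationary states. At short times the hopping on the virtual lattice can be controlled with exponential accuracy. Eigenstates and time averages are invariant under this evolution, so they inherit the bounds, whether the chain is thermal or localized.

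*The model and its virtual lattice.* We consider
$$
H=\sum_x\left(S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+J_zS^z_xS^z_{x+1}\right)+\sum_x h_xS^z_x \tag{1}
$$
on an open or periodic chain of $L\ge4$ spins $1/2$. We assume $|J_z|\le\Delta$, where $\Delta$ is arbitrary and fixed. The symbol $\mathbb E$ averages over independent fields uniform in $[-W,W]$, with $W>0$. Positive constants $c,C$ depend only on $\Delta$ and on the parameter $\alpha$ of Theorem 2.

We work in the sector with $d$ up spins, $1\le d\le L/2$. Its $\mathcal N=\binom Ld$ configurations $\sigma\in\{\pm\frac12\}^L$ are the sites of the virtual lattice, whose coordinates are the positions $n_1<\dots<n_d$ of the up spins [1]. The fields produce the correlated potential $\sum_ih_{n_i}$. The interaction produces a deterministic potential on the faces $n_{i+1}=n_i+1$.

Let $\psi_a$ be an orthonormal eigenbasis of the sector, with energies $E_a$. Our main tool is the matrix of transition probabilities
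$$
K_t(\tau,\sigma)=|\langle\tau|e^{-iHt}|\sigma\rangle|^2. \tag{2}
$$
It is doubly stochastic, and hence a contraction on $\ell^2$ of the $2^L$ configurations.

*Energy levels and participation entropy.* For $J_z=0$ the levels are sums of one-particle energies and satisfy many linear relations. Any interaction removes these relations.

**Proposition 1.** *Let $J_z\ne0$. For Lebesgue-almost every $h$, a relation $\sum_am_aE_a=0$ with integers $m_a$ forces all $m_a$ to be equal. In particular the spectrum is simple and has non-degenerate gaps:*
$$
E_a+E_{a'}=E_b+E_{b'}\ \Longrightarrow\ \{a,a'\}=\{b,b'\}. \tag{3}
$$

The proof is in S1. We next consider the wave functions. Call a bond a *resonant wall* of $\sigma$ if $\sigma_x\ne\sigma_{x+1}$ and $|h_x-h_{x+1}|\le1$. Let $w(\sigma)$ be the number of such bonds. In S3 we prove the following.

**Lemma 1.** *There are $t,c>0$, depending only on $\Delta$, such that $K_t(\tau,\sigma)\le e^{-2cw(\sigma)}$ for all $h\in\mathbb R^L$ and all $\sigma,\tau$.*

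For a normalized state $\psi$, let $p(\sigma)=|\langle\sigma|\psi\rangle|^2$. Its participation entropy is $S_1(\psi)=-\sum_\sigma p(\sigma)\ln p(\sigma)$.

**Theorem 1.** *For every field and every eigenstate $\psi$,*
$$
S_1(\psi)\ge c\sum_\sigma p(\sigma)w(\sigma). \tag{4}
$$
*Consequently, for all $L$, $d$ and $W$,*
$$
\mathbb E\,\frac1{\mathcal N}\sum_aS_1(\psi_a)\ge\frac{c\,d}{1+2W}. \tag{5}
$$

*Proof.* We apply the relative-entropy proof of the entropic uncertainty relation [10] to the configuration basis and its time evolution. The quantity $S_1(\psi)$ is the quantum relative entropy of $|\psi\rangle\langle\psi|$ with respect to $\mathrm{diag}(p)$. Evolve both states for the time $t$ of Lemma 1 and measure all spins. The first state is stationary and gives $p$. The second gives $K_tp$.

Since $H$ is real symmetric, $K_t$ is symmetric, so Lemma 1 yields $(K_tp)(\sigma)\le e^{-2cw(\sigma)}$. Relative entropy cannot increase under a channel. Hence
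$$
S_1\ge\sum_\sigma p(\sigma)\ln\frac{p(\sigma)}{(K_tp)(\sigma)}\ge-S_1+2c\sum_\sigma p(\sigma)w(\sigma),
$$
which is Eq. (4).

The average of $p$ over the eigenbasis is uniform. Under the uniform law a given bond is a wall with probability $2d(L-d)/[L(L-1)]\ge d/(L-1)$. It is resonant with probability at least $1/(1+2W)$. Summing over at least $L-1$ bonds gives Eq. (5). ∎

At half filling the fractal dimension $S_1/\ln\mathcal N$ is therefore at least of order $1/(1+W)$ on average. This is the order suggested by counting resonant bonds [11]. The bound extends to the Rényi participation entropies with $q<1$, since these are at least $S_1$.

A transition at a $d$-independent disorder strength thus cannot lead to states of bounded participation entropy. That requires $W\gtrsim d$, close to the $d\ln d$ threshold for uncorrelated disorder quoted in Ref. [1].

*Volume law from the dynamics of EE.* Theorem 1 also holds for $J_z=0$. The effect of the interaction appears in the entanglement. Divide the sites into two sets $A$ and $B$, which need not be intervals. For the state $e^{-iHt}|\sigma\rangle$, let $S$ be the von Neumann entropy of the reduced density matrix on $A$, and let $F_\chi$ be the sum of its $\chi$ largest eigenvalues. Equivalently, $F_\chi$ is the best fidelity with a state of Schmidt rank at most $\chi$. We write
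$$
\langle\!\langle\,\cdot\,\rangle\!\rangle=\frac1{\mathcal N}\sum_\sigma\lim_{T\to\infty}\frac1T\int_0^T(\,\cdot\,)\,dt .
$$
For $S$ and $F_\chi$ the limit exists, because they are continuous functions of a quasiperiodic vector. Our main result is the following.

**Theorem 2.** *Fix $\alpha\in(0,\frac12]$, and suppose $d,|A|,|B|\ge\alpha L$. Let $h\in[-W,W]^L$ satisfy Eq. (3), which for $J_z\neq0$ is the case almost surely. Then for every integer $\chi\ge1$,*
$$
\langle\!\langle F_\chi\rangle\!\rangle\le C(1+W)\sqrt{\frac{\ln(\chi L)}{L}}, \tag{6}
$$
*and*
$$
\langle\!\langle S\rangle\!\rangle\ge\frac{cL}{(1+W)^2}-\ln L. \tag{7}
$$
*For every $\lambda>0$, the pairs $(\sigma,t)$ with $S\le\lambda L$ have upper density at most $C(1+W)\sqrt{\lambda+(\ln L)/L}$.*

The order $L$ in Eq. (7) is optimal, since $S\le|A|\ln2$. Equation (6) also shows that matrix product states of bond dimension $e^{o(L)}$ have vanishing mean fidelity at late times.

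For comparison, take an open chain with $J_z=0$ and an interval $A$. Abdul-Rahman, Nachtergaele, Sims and Stolz [12] proved that $\mathbb E\sup_{t,\sigma}S$ is then bounded independently of $L$ and $A$. The constant in Eq. (7) does not deteriorate as $J_z\to0$. Thus, for $d=|A|=L/2$ and every $W>0$,
$$
\liminf_{L\to\infty}\frac{\mathbb E\langle\!\langle S\rangle\!\rangle}{L}\quad
\begin{cases}=0,&J_z=0,\\[2pt] \ge c\,(1+W)^{-2},&0<|J_z|\le\Delta.\end{cases} \tag{8}
$$
The two cases have the same virtual lattice and the same correlated disorder. The late-time EE also depends strongly on the dimension: at fixed $d$ it is at most $\ln\mathcal N\le d\ln L$.

The proof of Theorem 2 rests on a second short-time estimate, proved in S4.

**Lemma 2.** *For every $\epsilon\in(0,1)$ there is $b=b(\epsilon,\Delta)\in(0,1)$ with the following property. If $h\in[-W,W]^L$, $0<t\le b/(1+W)$ and $bt^2L\ge1$, then some orthogonal projection $P$ satisfies*
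$$
\operatorname{rank}P\le e^{\epsilon L},\qquad\|K_t(1-P)\|\le e^{-bt^2L}. \tag{9}
$$

In S5 we combine Lemma 2 with a recurrence inequality. This shows that the time-averaged state is highly mixed on $A$ and on $B$ separately. Equation (3) then converts this mixing into entanglement at individual times.

*Conclusions.* At positive filling and any fixed disorder strength, the eigenstates of the random-field XXZ chain have extensive mean participation entropy. Any nonzero interaction turns the dynamical area law into a volume law. The mapping of Ref. [1] is exact, but its infinite-dimensional limit does not have bounded participation entropy, and its entanglement differs from that of the Anderson insulator.

Our results neither establish nor exclude an MBL transition, and they give no saturation time. Theorem 1 does not cover $q>1$. Theorem 2 concerns a random initial configuration, not a prescribed one such as the Néel state. We do not claim that the power of $W$ in Eq. (7) is optimal.

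---

# Supplemental material

## S1: Absence of relations among the energy levels

We prove Proposition 1 by continuing the levels to complex fields. The reduction to a nonvanishing polynomial in part D follows Refs. [9, 13].

### A: Labels at large fields

Write $H=H_0+\sum_xh_xS^z_x$ and $\kappa=\|H_0\|$. Define
$$
\Omega=\{h\in\mathbb C^L:\ |h\cdot(\sigma-\tau)|>3\kappa\ \text{ for all }\sigma\ne\tau\text{ in the sector}\}.
$$
This open set is connected. Indeed, any two of its points can be joined by a path avoiding the complex hyperplanes $h\cdot(\sigma-\tau)=0$. A large multiple of that path lies in $\Omega$, and so do the radial segments leading to its endpoints.

For $h\in\Omega$ the field term is a normal matrix, and the discs of radius $\kappa$ around its eigenvalues $h\cdot\sigma$ are disjoint. Each disc therefore contains exactly one eigenvalue $E_\sigma(h)$ of $H$, which is holomorphic on $\Omega$. Let
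$$
\mathcal R=\Big\{m\in\mathbb R^{\mathcal N}:\ \sum_\sigma m_\sigma E_\sigma\equiv0\text{ on }\Omega\Big\}.
$$
Sending $h$ to infinity along rays gives $\sum_\sigma m_\sigma\sigma_x=0$ for every $m\in\mathcal R$ and every $x$. With occupation numbers $\eta_x=\sigma_x+\frac12$, it follows that
$$
\eta_i-\eta_j\in\mathcal R^\perp. \tag{S1}
$$

### B: Continuation produces controlled swaps

Fix a bond $(x,x+1)$. Set $h_x=-h_{x+1}=u/2$, and $h_y=2^yR$ at the other sites. The operator $Z=\sum_{y\ne x,x+1}2^yS^z_y$ distinguishes all configurations outside the bond. Its eigenspaces in the sector thus have dimension one or two.

On a two-dimensional eigenspace, the compression of $H-RZ$ is a multiple of the identity plus
$$
\frac12\begin{pmatrix}u+J_z\delta&1\\1&-u-J_z\delta\end{pmatrix},\qquad\delta=\sigma_{x-1}-\sigma_{x+2}. \tag{S2}
$$
For an open chain we put $\sigma_0=\sigma_{L+1}=0$. The eigenvalues of this matrix are $\pm\frac12\sqrt{(u+J_z\delta)^2+1}$, with branch points at $u=-J_z\delta\pm i$. Since $J_z\ne0$, different values of $\delta$ give different branch points.

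Fix a value $\delta_0$. Choose a loop based at $u=4\kappa$ that winds once around $-J_z\delta_0+i$ and around no other branch point. For large $R$ its base point lies in $\Omega$.

Let $z$ be an eigenvalue of $Z$. At energies $Rz+O(1)$, the Schur complement on that eigenspace differs from the compression by $O(1/R)$, uniformly along the loop. The compression has simple eigenvalues along the loop. By Rouché's theorem, for large $R$ the eigenvalues of $H$ stay simple and are permuted like those of the compressions.

The continuation therefore sends $E_\sigma$ to $E_{g\sigma}$, where $g$ swaps the spins at $x$ and $x+1$ exactly when $\delta(\sigma)=\delta_0$. Identities persist under analytic continuation, so $\mathcal R$ is invariant under $g$. So is $\mathcal R^\perp$, because permutations are orthogonal maps.

The product of these maps over all $\delta_0$ is the unconditional swap. Hence $\mathcal R^\perp$ is invariant under all permutations of the sites. Conjugate the map with $x=2$, $\delta_0=1$ by such permutations. For any four distinct sites we obtain invariance under the map $g_{ijkl}$ that swaps $i$ and $j$ exactly when $\eta_k=1$ and $\eta_l=0$. This is a variant of the Fredkin gate [14].

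### C: Only constant relations remain

Write $\eta_T=\prod_{y\in T}\eta_y$. We show by induction on $|T|\le d-1$ that $f=\eta_T(\eta_i-\eta_j)$ lies in $\mathcal R^\perp$ for all distinct $i,j\notin T$. The case $T=\emptyset$ is Eq. (S1).

Let $|T|\le d-2$, and take distinct $k,l\notin T\cup\{i,j\}$. Then
$$
f-f\circ g_{ijkl}=2\eta_k(1-\eta_l)f\in\mathcal R^\perp .
$$
Wherever $\eta_kf\ne0$, exactly $L-d-1\ge1$ down spins lie outside $T\cup\{i,j,k\}$. Summing over $l$ gives $2(L-d-1)\eta_kf\in\mathcal R^\perp$, which completes the induction.

For $|T|=d-1$, the function $f$ is the difference of the indicators of the configurations $T\cup\{i\}$ and $T\cup\{j\}$. Such moves connect the sector, so every $m\in\mathcal R$ is constant.

### D: Almost every real field

For a nonconstant integer vector $m$, consider $\prod_\pi\sum_am_aE_{\pi(a)}$, where $\pi$ runs over all permutations of the levels. This is a symmetric polynomial in the eigenvalues, hence a polynomial in $h$.

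If it vanished identically, one factor would vanish identically on the connected set $\Omega$. That contradicts part C. Its real zero set therefore has measure zero. A countable union over $m$ proves the first statement of Proposition 1. The relation in Eq. (3) has coefficients that sum to zero, so they must all vanish. ∎

## S2: Expansion in the bonds between intervals

Divide the chain into $n$ intervals $I$ by removing at most $n$ bonds. Let $H_I$ be the open-chain Hamiltonian on $I$. Each removed bond is a combination of three products of Pauli matrices, with total absolute coefficient at most
$$
v=(2+\Delta)/4 .
$$
The Dyson series in the removed bonds gives
$$
e^{-iHt}=\sum_{k\ge0}\int d\mu_k\ \bigotimes_IU_I,\qquad\int|d\mu_k|\le\frac{(vnt)^k}{k!}. \tag{S3}
$$
Here $\mu_k$ is a complex measure on the times and types of $k$ insertions. Each $U_I$ is the evolution under $H_I$ interrupted by Pauli matrices, and so is unitary. For all but at most $2k$ intervals, $U_I=e^{-iH_It}$.

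The same expansion holds for the map $X\mapsto e^{-iHt}Xe^{iHt}$ on operators with the Hilbert–Schmidt inner product. Each insertion then acts from the left or from the right, so $v$ is replaced by $2v$.

## S3: Transition probabilities and the proof of Lemma 1

### A: A bounded number of walls

Consider the whole chain or one interval. Let $\Psi(t)=e^{-iHt}|\sigma\rangle$, and let $P_x$ project onto the spin at $x$ being opposite to $\sigma_x$. For a projection $P$ with $P|\sigma\rangle=0$, Duhamel's formula gives
$$
\|P\Psi(t)\|\le\int_0^t\|PH(1-P)\Psi(s)\|\,ds .
$$
Only the hopping on the two bonds at $x$ fails to commute with $P_x$, and it has norm at most $1$. If $x$ and $y$ are distinct and not adjacent, this hopping commutes with $P_y$. For such $x,y$ we obtain
$$
\|P_x\Psi\|\le t,\qquad\|P_xP_y\Psi\|\le\int_0^t(\|P_x\Psi\|+\|P_y\Psi\|)\,ds\le t^2. \tag{S4}
$$

Now let $(x,x+1)$ be a resonant wall. Define $X=|\sigma_{x+1}\sigma_x\rangle\langle\sigma_x\sigma_{x+1}|$ on this bond. The commutator $Y=[H,X]$ acts on at most four sites and satisfies
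$$
\|Y\|\le|h_x-h_{x+1}|+6v\le1+6v,\qquad\langle\sigma|Y|\sigma\rangle=\tfrac12 .
$$
By Eq. (S4), the component of $\Psi(t)$ that differs from $\sigma$ on these sites has norm at most $2t$. Thus $\langle Y\rangle_t=\frac12+O(t)$.

Integrating $\partial_t\langle X\rangle=i\langle Y\rangle$ from $\langle X\rangle_0=0$ gives $|\langle X\rangle_t|\ge t/4$ for $t\le t_0$. Here $t_0\le\frac12$ depends only on $\Delta$. Since $X=P_xX$,
$$
\|P_x\Psi\|\ge t/4. \tag{S5}
$$

Suppose there are $r$ disjoint resonant walls, with $1\le r\le t^{-2}$. Let $N=\sum P_x$, summed over their left endpoints, which are pairwise non-adjacent. Equations (S4) and (S5) give
$$
\langle N\rangle\ge rt^2/16,\qquad\langle N^2\rangle\le rt^2+r^2t^4\le2rt^2 .
$$
By Cauchy–Schwarz, $N>0$ with probability at least $rt^2/512$. Hence $K_t(\sigma,\sigma)\le1-rt^2/512$. For $\tau\ne\sigma$, Eq. (S4) gives $K_t(\tau,\sigma)\le t^2\le\frac14$. In both cases
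$$
K_t(\tau,\sigma)\le e^{-rt^2/512}. \tag{S6}
$$

### B: Any number of walls

Put $\theta=e^{-1/1024}$. Fix an integer $r_0$ so large that $t=r_0^{-1/2}$ satisfies $t\le t_0$ and $vt\le\theta^2/2048$. A greedy choice gives $r\ge w(\sigma)/3$ disjoint resonant walls. If $r\le r_0$, Eq. (S6) applies directly.

Otherwise, divide the chain into $n=\lfloor r/r_0\rfloor\ge r/(2r_0)$ intervals, each containing at least $r_0$ of these walls. By Eq. (S6), an interval without insertions contributes an amplitude of modulus at most $\theta$ to Eq. (S3). Therefore
$$
|\langle\tau|e^{-iHt}|\sigma\rangle|\le\sum_k\frac{(vnt)^k}{k!}\,\theta^{n-2k}=\theta^ne^{vnt/\theta^2}\le\theta^{n/2}.
$$
In either case $K_t(\tau,\sigma)\le\exp[-w(\sigma)/(6144\,r_0)]$. ∎

## S4: Approximate rank of the transition matrix and the proof of Lemma 2

### A: One interval

Consider an open chain of $\ell$ sites, and let $0<t\le1$. Let $\mathsf s_x$ act on functions of $\sigma$ by swapping the spins at $x$ and $x+1$. Define
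$$
G=\frac12\sum_xg_x^2(1-\mathsf s_x),\qquad g_x=\Big|\frac1t\int_0^te^{is(h_x-h_{x+1})}ds\Big| .
$$
We claim that
$$
\|K_tG\|\le C\big(\sqrt\ell/t+t\ell\big). \tag{S7}
$$

We work in the Hilbert–Schmidt space with basis $|\sigma\rangle\langle\tau|$. Let $q_x$ project onto $\sigma_x\ne\tau_x$, let $Q=\sum_xq_x$, and let $\mathcal D$ project onto $\ker Q$. This kernel consists of the diagonal operators, which we identify with functions of $\sigma$.

Pass to the interaction picture with respect to the fields. The Hamiltonian $H(s)$ then has no field term, and its hopping terms carry phases $e^{\pm is(h_x-h_{x+1})}$. Let $\mathcal L(s)=[H(s),\,\cdot\,]$. Let $\mathcal U$ be the unitary solution of $i\partial_s\mathcal U=\mathcal L(s)\mathcal U$ with $\mathcal U(0)=1$. The field evolution commutes with $Q$ and fixes diagonal operators, so $K_t=\mathcal D\,\mathcal U(t)\mathcal D$.

Put $Q(t)=\mathcal U(t)^\dagger Q\,\mathcal U(t)$. Iterating the equation of motion gives
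$$
Q(t)=Q+i\int_0^t[\mathcal L(s),Q]\,ds-\int_0^t\!ds\int_0^s\!ds'\,[\mathcal L(s'),[\mathcal L(s),Q]]+O(t^3\ell). \tag{S8}
$$
The remainder is a triple integral of unitarily conjugated triple commutators. Each has norm at most $C\ell$, because $Q$ is a sum of $\ell$ one-site projections and $\mathcal L$ is a sum of nearest-neighbor terms of norm at most $2v$.

Split $\mathcal L=\mathcal L_++\mathcal L_0+\mathcal L_-$ into parts that change $Q$ by $2$, $0$ and $-2$. Then $\mathcal L_-=\mathcal L_+^\dagger$ and $[\mathcal L,Q]=2(\mathcal L_--\mathcal L_+)$. We use three facts.

1. For diagonal $f$ we have $\mathcal L_0f=\mathcal L_-f=0$, and $\|\mathcal L_+f\|^2=\frac14\sum_x\|f-\mathsf s_xf\|^2\le\ell\|f\|^2$.
2. The term of $\mathcal L_0$ on the bond $(x,x+1)$ vanishes where $q_x+q_{x+1}=0$. Hence $\pm\mathcal L_0\le4vQ$, and $\mathcal L_0$ has norm at most $8v$ on the subspace $Q=2$.
3. $[\mathcal L_+(s),\mathcal L_+(s')]=0$. Raising terms on disjoint bonds commute, and their products on bonds sharing a site vanish.

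Let a prime denote the time $s'$. For diagonal $f$, facts 1 and 3 give
$$
[\mathcal L',[\mathcal L,Q]]f=-2(\mathcal L_-'\mathcal L_++\mathcal L_-\mathcal L_+')f-2\mathcal L_0'\mathcal L_+f .
$$
The first term contributes $2\mathcal A^\dagger\mathcal Af$ to $Q(t)f$, where $\mathcal A=\int_0^t\mathcal L_+(s)\,ds$. As in fact 1,
$$
\|\mathcal Af\|^2=\frac{t^2}4\sum_xg_x^2\|f-\mathsf s_xf\|^2=t^2\langle f,Gf\rangle .
$$
So $\mathcal A^\dagger\mathcal Af=t^2Gf$. Facts 1 and 2 bound the remaining terms, and we find
$$
\|Q(t)f-2t^2Gf\|\le C(t\sqrt\ell+t^3\ell)\|f\| .
$$
Finally, $\mathcal D\,\mathcal U(t)Q(t)=\mathcal DQ\,\mathcal U(t)=0$. Applying the contraction $\mathcal D\,\mathcal U(t)$ and dividing by $2t^2$ proves Eq. (S7).

### B: Counting small eigenvalues of $G$

Set $\delta=\epsilon/4$. If $tW\le1$, then $g_x^2\ge\sin^21>\frac12$. Hence $G\ge G^0_\ell:=\frac14\sum_x(1-\mathsf s_x)$.

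Choose $r$ with $\ln(r+2)\le\delta r/3$. The kernel of $G^0_r$ consists of the symmetric functions and has dimension $r+1$. We can therefore fix $\beta$ with $\operatorname{Tr}e^{-\beta G^0_r}\le r+2$.

Let $\gamma=\delta/(3\beta)$. Drop the nonnegative terms of $G^0_\ell$ between successive blocks of length $r$. It follows that the number of eigenvalues of $G$ below $\gamma\ell$ is at most
$$
e^{\beta\gamma\ell}\operatorname{Tr}e^{-\beta G}\le e^{\beta\gamma\ell}(r+2)^{\ell/r}2^r\le e^{\delta\ell}\qquad\text{for }\ell\ge\ell_0:=3r/\delta. \tag{S9}
$$

### C: The whole chain

Put $\theta=e^{-3/\delta}$, and let $C$ be the constant in Eq. (S7). Choose first $M\ge\ell_0$ and then $b\in(0,1)$ such that
$$
\frac C\gamma\big(M^{-1/2}+b\big)\le\theta,\qquad2vb\le\theta^2,\qquad b\le\frac1{4M}.
$$
Let $\ell=\lceil M/t^2\rceil\le2M/t^2$. The hypothesis $bt^2L\ge1$ gives $L\ge2\ell$. Divide the chain into $n=\lfloor L/\ell\rfloor$ intervals with lengths between $\ell$ and $2\ell$. Then $bt^2L\le n\le\delta L$.

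On each interval $I$, let $P_I$ project onto the eigenvalues of $G$ that are at least $\gamma|I|$. By Eq. (S7), the transition matrix of the isolated interval satisfies $\|K_{t,I}P_I\|\le\theta$. For a set $\mathcal X$ of intervals define
$$
P_{\mathcal X}=\bigotimes_{I\in\mathcal X}P_I\otimes\bigotimes_{I\notin\mathcal X}(1-P_I).
$$
These projections are mutually orthogonal and sum to the identity.

The projection $\mathcal D$ factorizes over the intervals. The operator version of Eq. (S3) therefore gives
$$
\|K_tP_{\mathcal X}\|\le\sum_k\frac{(2vnt)^k}{k!}\,\theta^{|\mathcal X|-2k}\le\theta^{|\mathcal X|}e^n .
$$
Take $P=\sum_{|\mathcal X|\le\delta n}P_{\mathcal X}$. Then
$$
\|K_t(1-P)\|\le2^ne^{-3n}e^n\le e^{-n}\le e^{-bt^2L}.
$$
By Eq. (S9), $\operatorname{rank}P\le2^n\,2^{2\ell\delta n}\,e^{\delta L}\le e^{4\delta L}=e^{\epsilon L}$. ∎

## S5: Late-time entanglement and the proof of Theorem 2

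### A: A recurrence inequality

The following is an operator form of the second-moment argument behind Khintchine's recurrence theorem. Let $\Phi$ be a density matrix, and let $M_0,\dots,M_{m-1}$ be orthogonal projections. Suppose that $\operatorname{Tr}\Phi M_j=p$ for all $j$, and that $\|\Phi\|\operatorname{Tr}M_jM_k\le\zeta$ for $j\ne k$. Then
$$
p\le1/m+\zeta^{1/4}. \tag{S10}
$$
Indeed, Cauchy–Schwarz gives $|\operatorname{Tr}\Phi M_jM_k|^2\le\operatorname{Tr}\Phi M_kM_jM_k\le\zeta$ for $j\neq k$. With $\bar M=m^{-1}\sum_jM_j$ we get $p^2\le\operatorname{Tr}\Phi\bar M^2\le p/m+\zeta^{1/2}$, which implies Eq. (S10).

### B: The time-averaged state is mixed on each side

Equation (3) implies that the spectrum is simple. The time average of the state started at $\sigma$ is therefore
$$
\omega^\sigma=\sum_a|\langle\psi_a|\sigma\rangle|^2\,|\psi_a\rangle\langle\psi_a| .
$$
Fix $D\ge L$. Let $\Pi^\sigma_A$ project onto the eigenvalues of $\omega^\sigma_A=\operatorname{Tr}_B\omega^\sigma$ that exceed $1/D$. Then $\Pi_A^\sigma\le D\omega^\sigma_A$ and $\operatorname{Tr}\Pi_A^\sigma\le D$. We claim that
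$$
p_A:=\frac1{\mathcal N}\sum_\sigma\operatorname{Tr}\omega^\sigma_A\Pi^\sigma_A\le C(1+W)\sqrt{\frac{\ln D}L}. \tag{S11}
$$
We may assume $\ln D\le\alpha^2L/26$, since otherwise the claim is trivial for large $C$.

Take $b$ from Lemma 2 with $\epsilon=\alpha^2/2$, and set
$$
s=\sqrt{\frac{5\ln D}{bL}},\qquad m=1+\Big\lfloor\frac b{(1+W)s}\Big\rfloor .
$$
On the tensor product of the sector with a separate copy of the Hilbert space of $A$, define
$$
\Phi=\frac1{\mathcal N}\sum_a|\psi_a\rangle\langle\psi_a|\otimes\operatorname{Tr}_B|\psi_a\rangle\langle\psi_a|,\qquad
M_j=\sum_\sigma e^{-ijsH}|\sigma\rangle\langle\sigma|e^{ijsH}\otimes\Pi^\sigma_A .
$$
The $M_j$ are projections and $\|\Phi\|\le1/\mathcal N$. Since $\Phi$ commutes with $H\otimes1$, we have $\operatorname{Tr}\Phi M_j=p_A$ for all $j$.

For distinct $j,k\in\{0,\dots,m-1\}$ and $t=|j-k|s$,
$$
\operatorname{Tr}M_jM_k=\operatorname{Tr}K_t\Gamma,\qquad\Gamma(\sigma,\tau)=\operatorname{Tr}\Pi^\sigma_A\Pi^\tau_A .
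$$
We extend $\Gamma$ by zero outside the sector. It is a Gram matrix, hence positive semidefinite, and its entries lie in $[0,D]$. In particular $\operatorname{Tr}\Gamma\le\mathcal ND$.

The matrix $\varrho_A=\mathcal N^{-1}\sum_\sigma\omega^\sigma_A$ is the marginal on $A$ of the uniform distribution on the sector. That distribution is the Bernoulli product measure of density $d/L$, conditioned on having $d$ up spins. Since $d$ is the most likely number of up spins, this event has probability at least $1/(L+1)$. Hence
$$
\|\varrho_A\|\le(L+1)(1-d/L)^{|A|}\le D^2e^{-\alpha^2L}.
$$
Using $\Pi_A^\sigma\le D\omega_A^\sigma$, we obtain
$$
\|\Gamma\|_{\rm HS}^2\le D\sum_{\sigma,\tau}\Gamma(\sigma,\tau)\le D^3\mathcal N^2\operatorname{Tr}\varrho_A^2\le\mathcal N^2D^5e^{-\alpha^2L}.
$$

Lemma 2 applies, because $s\le t\le b/(1+W)$ and $bs^2L=5\ln D\ge1$. Splitting $K_t=K_t(1-P)+K_tP$ gives
$$
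\begin{aligned}
\frac{\operatorname{Tr}K_t\Gamma}{\mathcal N}&\le\|K_t(1-P)\|\frac{\operatorname{Tr}\Gamma}{\mathcal N}+\sqrt{\operatorname{rank}P}\,\frac{\|\Gamma\|_{\rm HS}}{\mathcal N}\\
&\le D^{-4}+\big(D^5e^{-\alpha^2L/2}\big)^{1/2}\le2D^{-4}.
\end{aligned}
$$
The last step uses $e^{-\alpha^2L/2}\le D^{-13}$. Equation (S10) now gives $p_A\le(1+W)s/b+2/D$, which proves Eq. (S11). The same argument bounds the corresponding quantity $p_B$.

### C: From the time average to individual times

We adapt the fourth-moment calculation of Ref. [15]. Fix $\sigma$, and let a bar denote the time average. Put
$$
\Psi=e^{-iHt}|\sigma\rangle,\qquad\Theta=(1-\Pi^\sigma_A)\otimes(1-\Pi^\sigma_B).
$$
Then
$$
\overline{\|\Psi-\Theta\Psi\|^2}\le\operatorname{Tr}\omega^\sigma_A\Pi^\sigma_A+\operatorname{Tr}\omega^\sigma_B\Pi^\sigma_B. \tag{S12}
$$

Let $X_a$ be the coefficient matrix of $\langle\psi_a|\sigma\rangle\,\Theta\psi_a$, with rows indexed by configurations on $A$ and columns by configurations on $B$. The coefficient matrix of $\Theta\Psi$ is $X=\sum_ae^{-iE_at}X_a$. By Eq. (3),
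$$
\overline{\operatorname{Tr}(XX^\dagger)^2}=\operatorname{Tr}\Big(\sum_aX_aX_a^\dagger\Big)^2+\operatorname{Tr}\Big(\sum_aX_a^\dagger X_a\Big)^2-\sum_a\operatorname{Tr}(X_aX_a^\dagger)^2 .
$$
Moreover,
$$
\sum_aX_aX_a^\dagger=\operatorname{Tr}_B(\Theta\omega^\sigma\Theta)\le(1-\Pi^\sigma_A)\,\omega^\sigma_A\,(1-\Pi^\sigma_A).
$$
This matrix has norm at most $1/D$ and trace at most $1$. The same holds for $\sum_aX_a^\dagger X_a$, which is the transpose of the reduced matrix on $B$. Therefore
$$
\overline{\operatorname{Tr}(XX^\dagger)^2}\le2/D. \tag{S13}
$$

The quantity $\sqrt{F_\chi}$ is the largest overlap with a unit vector of Schmidt rank at most $\chi$. It is thus a norm on vectors, bounded by the usual norm. By Cauchy–Schwarz, $F_\chi(\Theta\Psi)\le[\chi\operatorname{Tr}(XX^\dagger)^2]^{1/2}$. Hence
$$
F_\chi(\Psi)\le2\|\Psi-\Theta\Psi\|^2+2\big[\chi\operatorname{Tr}(XX^\dagger)^2\big]^{1/2}.
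$$
Averaging, and using Eqs. (S12) and (S13), gives
$$
\langle\!\langle F_\chi\rangle\!\rangle\le2(p_A+p_B)+2\sqrt{2\chi/D}.
$$
With $D=\chi L$, Eq. (S11) yields Eq. (6).

### D: The entropy bounds

Every eigenvalue of the reduced density matrix after the $\chi$ largest is at most $1/\chi$. Thus
$$
S\ge(1-F_\chi)\ln\chi. \tag{S14}
$$
Let $C$ be the constant in Eq. (6). Put $y=L/[4C^2(1+W)^2]$ and $\chi=\lfloor e^y/L\rfloor$. If $\chi\ge1$, then $\langle\!\langle F_\chi\rangle\!\rangle\le\frac12$, and so
$$
\langle\!\langle S\rangle\!\rangle\ge\tfrac12\ln\chi\ge\tfrac12y-\tfrac12\ln(2L)\ge\tfrac12y-\ln L .
$$
If $\chi=0$, the last expression is negative and the bound is trivial. This proves Eq. (7).

Finally, take $\chi=\lceil e^{2\lambda L}\rceil$. By Eq. (S14), $S\le\lambda L$ implies $F_\chi\ge\frac12$. Markov's inequality and Eq. (6) bound the upper density of such pairs $(\sigma,t)$ by $2C(1+W)\sqrt{2\lambda+\ln(2L)/L}$. This proves the last statement of Theorem 2. ∎
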